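# Nonperturbative Birth of Anomalous Scaling in a Shell Model of Turbulence with a Small Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pierotti, L'vov, Pomyalov and Procaccia coupled $N$ copies of the Sabra model through a mixture of deterministic and random couplings. From simulations they inferred that anomalous scaling is born at a critical value $\epsilon_c\approx0.6$ of the mixing parameter and grows like $\epsilon^4$. We determine the onset rigorously for a Markovian version of their model at $N=\infty$. The anomaly of the second-order exponent lies beyond all powers of $\epsilon$: $0\le\zeta_2-2/3\le e^{-c/\epsilon^2}$. Nevertheless there is no critical value. For every $0<\epsilon<1$ we have $\zeta_p\le1+(p-1)y$, where $y\approx0.281$ is the Sabra blowup exponent, so the exponents of order $p\ge14$ jump at $\epsilon=0$. At finite Reynolds number these orders show an apparent threshold, at $\epsilon$ of order $(\log \mathrm{Re})^{-1/2}$. The bound on high orders uses Kim's computer-assisted theorem on stable blowup.

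---

Dimensional analysis assigns to the structure functions of a turbulent cascade the Kolmogorov (K41) exponents $\zeta_p=p/3$. The measured exponents are different. For a passive scalar the difference can be expanded in a small parameter [1]. To obtain such a parameter in a nonlinear cascade, Pierotti, L'vov, Pomyalov and Procaccia [2] applied a construction of Kraichnan [3] to the Sabra model [4]. They coupled $N$ copies, with weight $\epsilon$ for the deterministic coupling and $\sqrt{1-\epsilon^2}$ for a quenched random one. Simulations with up to 25 copies and 28 shells suggested anomalies proportional to $\epsilon^4$, above a threshold $\epsilon_c\approx0.6$. A closure accurate to order $\epsilon^4$ was developed in [5].

To our knowledge, neither conclusion has been proved or refuted. Later progress has come from other models, including a specially constructed solvable model [6] and formal weak-noise expansions around a deterministic Kolmogorov solution [7]. Here we settle both questions in a model that keeps the Sabra nonlinearity and the interpolation of [2], but has simpler random couplings.

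Let $k_n=2^n$ for $n=1,\dots,M$, where $1/\nu\le k_M<2/\nu$. Thus $M$ is essentially $\log_2\mathrm{Re}$, and the shells extend well beyond the Kolmogorov wavenumber $\nu^{-3/4}$. With the standard parameters, and $u_n=0$ outside this range, the Sabra nonlinearity is

$$
B_n(u)=i\left(k_{n+1}u^*_{n+1}u_{n+2}-\tfrac12k_nu^*_{n-1}u_{n+1}+\tfrac12k_{n-1}u_{n-2}u_{n-1}\right).\tag{1}
$$

As in [2], the deterministic coupling acts within each copy. Following Frisch, Lesieur and Brissaud [8], we make the couplings between copies white in time. We also let them join only neighboring shells. In Itô form,

$$
du^i_n=\Big[\epsilon B_n(u^i)-\tfrac12\Gamma_nu^i_n\Big]dt+\sqrt{f_n}\,dW^i_n+\frac1{\sqrt N}\sum_j\Big(\sqrt{r_n}\,u^j_{n+1}dW^{ij}_n-\sqrt{r_{n-1}}\,u^j_{n-1}dW^{ji*}_{n-1}\Big).\tag{2}
$$

The $W$'s are independent complex Brownian motions with $\langle|W(t)|^2\rangle=t$. The force has $f_1=f_2=1/2$, and $f_n=0$ otherwise. With $E_n$ the average of $|u^i_n|^2$ over the copies,

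$$
\Theta_n=\max_{m\ge n}E_m,\qquad\gamma_n=k_n\sqrt{\Theta_n},\qquad r_n=(1-\epsilon^2)\gamma_n,\qquad\Gamma_n=r_{n-1}+r_n+2\nu k_n^2,\tag{3}
$$

except that $r_0=r_M=0$. For a decreasing spectrum, $\gamma_n$ is the usual eddy turnover rate. Without force and viscosity, (2) conserves energy in every realization and has the scaling symmetry of the Sabra model.

The last sum in (2) is a Gaussian noise whose variance depends only on the $E_n$. At $N=\infty$ a single copy therefore obeys

$$
du_n=\Big[\epsilon B_n(u)-\tfrac12\Gamma_nu_n\Big]dt+\sigma_n\,dW_n,\qquad\sigma_n^2=r_{n-1}E_{n-1}+r_nE_{n+1}+f_n,\tag{4}
$$

with $E_n=\langle|u_n|^2\rangle$. We take (4) as the definition of the model. At $\epsilon=1$ it is the forced Sabra model. At $\epsilon=0$ it is Gaussian, and the $E_n$ obey a discrete diffusion closure of Leith's type [9].

A *stationary state* is an invariant law of (4) whose second moments reproduce the coefficients. Such states exist, as shown below, and our results hold for all of them. Put $S_p(k_n)=\langle|u_n|^p\rangle$, and choose one stationary state for each $\nu$. The exponent $\zeta_p$ is the supremum of those $\zeta$ for which $\max_nk_n^\zeta S_p(k_n)$ remains bounded as $\nu\to0$.

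Our first result concerns the dependence of the anomaly on $\epsilon$.

**Theorem 1.** *There are absolute constants $\epsilon_0,\nu_0,c,C>0$ such that, for $0\le\epsilon\le\epsilon_0$, $\nu\le\nu_0$ and $\Delta=e^{-c/\epsilon^2}$,*

$$
S_2(k_n)\le Ck_n^{-2/3}\quad\text{for all }n,\qquad\max_{m\ge n}S_2(k_m)\ge c\,k_n^{-2/3-\Delta}\quad\text{for }k_n\le\nu^{-2/3}.
$$

*Moreover $p/3\le\zeta_p\le p/3+p\Delta/2$ for $0<p\le2$, and $\zeta_p\ge2/3$ for $p\ge2$.*

The second shows that at a fixed Reynolds number a small $\epsilon$ is invisible at any given order.

**Theorem 2.** *For each $p>0$ there are $c_p,C_p>0$ such that, if $\nu\le\nu_0$ and $\epsilon^2M\le c_p$, then $S_p(k_n)\le C_pk_n^{-p/3}$ for all $n$, and $S_p(k_n)\ge c_pk_n^{-p/3}$ for $k_n\le c_p\nu^{-3/4}$. In particular, $\zeta_p=p/3$ at $\epsilon=0$.*

The third excludes a critical value. It involves the exponent $y$ of the self-similar blowup $u_n\sim k_n^{-y}$ of the inviscid Sabra model, whose existence and stability were proved by Kim [10].

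**Theorem 3.** *Let $p\ge4$, $\zeta>1+(p-1)y$, $K>0$ and $\epsilon_1<1$. There is a constant $C$ such that, if $0<\epsilon\le\epsilon_1$ and $\epsilon^2M\ge C$, then $S_p(k_n)>Kk_n^{-\zeta}$ for some $n$. If also $\epsilon\le\epsilon_0$ and $\zeta\le p/3$, this happens at some $n\le C/\epsilon^2$. Consequently,*

$$
\zeta_p\le1+(p-1)y\qquad\text{for every }0<\epsilon<1 .
$$

The computed value of the blowup exponent is $y\approx0.281$ [11]. We quote this number, and use it only to translate the inequality $1+(p-1)y<p/3$ into $p\ge14$. For these orders, Theorems 2 and 3 place the breakdown of K41 at $\epsilon^2\log\mathrm{Re}\asymp1$, with matching bounds on both sides.

The mechanism is that the Sabra term competes with the random couplings only at amplitudes $1/\epsilon$ times the typical one. Such amplitudes have probability about $e^{-c/\epsilon^2}$, so they barely affect the energy flux. Once reached, however, they can start a pulse that grows relative to its background. The picture of pulses on a Gaussian background, and its connection with high-order exponents, come from [11,12]. Our task is to control both the pulses and their feedback on the background.

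We begin with exact relations. Write $s_n=|u_n|^2$. The triad $(m,m+1,m+2)$ removes energy from shell $m$ at the rate $T_m=2\epsilon k_{m+1}\mathrm{Im}(u_m^*u_{m+1}^*u_{m+2})$ and gives half of it to each of the other two shells. The Sabra flux past shell $n$ is thus $\Pi_n=T_n+\frac12T_{n-1}$. For smooth functions $F(s_1,\dots,s_M)$ of polynomial growth, stationarity gives

$$
\langle\mathcal LF\rangle=0,\qquad\mathcal LF=\sum_n\Big[(\Pi_{n-1}-\Pi_n+\sigma_n^2-\Gamma_ns_n)\,\partial_nF+\sigma_n^2s_n\,\partial_n^2F\Big].\tag{5}
$$

All moments are finite, since every $\Gamma_n>0$ and $B$ conserves $\mathcal E=\sum_ns_n$. The energy balance reads

$$
J_n+\langle\Pi_n\rangle+D_n=\sum_{m\le n}f_m,\qquad J_n=r_n(E_n-E_{n+1}),\qquad D_n=2\nu\sum_{m\le n}k_m^2E_m,\tag{6}
$$

and in particular $D_M=1$.

Next apply (5) to $\sqrt{s_n+\eta}$ and let $\eta\to0$. We have $\langle|B_n|\rangle\le3k_n\Theta_{n-2}$, with the convention $\Theta_n=\Theta_1$ for $n\le0$. Together with Jensen's inequality this gives

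$$
\sigma_n^2E_n^{-1/2}\le\sigma_n^2\langle|u_n|^{-1}\rangle\le2\Gamma_n\sqrt{E_n}+12\epsilon k_n\Theta_{n-2}.\tag{7}
$$

To see that stationary states exist, add $\eta>0$ to every $\sigma_n^2$ and freeze the vector $E$ in the coefficients. The resulting elliptic, dissipative equation has a unique invariant law, whose second moments $E'$ depend continuously on $E$. If $E=\tau E'$ with $0<\tau\le1$, the energy balance gives $2\nu\sum k_n^2E_n\le1+M\eta$. Schaefer's fixed-point theorem therefore yields a solution of $E=E'$. The uniform moment bounds allow us to pass to the limit $\eta\to0$ along a subsequence.

**Proof of Theorem 1.** Put $P_n=\gamma_n\Theta_n=k_n\Theta_n^{3/2}$, so that K41 means $P_n\asymp1$. Since $\Theta_n$ is nonincreasing, $P_{n+1}\le2P_n$ and $\gamma_{n+1}\le2\gamma_n$.

Let $d$ be the last shell with $\nu k_n^2\le\gamma_n$. This inequality holds exactly for $n\le d$. From $D_M=1$ we get $2\nu k_n^2\Theta_n\le1$, and hence $k_d\le\nu^{-3/4}$. From (7) at $n=1$ we get $\Theta_1\ge c$. Thus $1\le d<M-2$ for small $\nu$.

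*Step 1: neighboring shells are comparable.* We claim that

$$
\Theta_{n+1}\ge\Theta_n/64\qquad(n\le d).\tag{8}
$$

Suppose that $n$ is the first failure. Then $E_n=\Theta_n$, so $\sigma_{n+1}^2\ge(1-\epsilon^2)P_n$. Also $\Gamma_{n+1}\le11\gamma_n$ and $\Theta_{n-1}\le64\Theta_n$. Now (7) at $n+1$ gives $1-\epsilon^2\le22/64+192\epsilon$, which is false for small $\epsilon$.

It follows that, with an absolute constant $C_0$,

$$
\sigma_n^2\le C_0P_n,\qquad\Gamma_n\ge\gamma_n/2\qquad(n\le d+1).\tag{9}
$$

We shall also use the implication

$$
J_n\le P_n/10\quad\Longrightarrow\quad P_{n+1}\ge1.4\,P_n\qquad(n<M).\tag{10}
$$

Indeed, either $\Theta_{n+1}=\Theta_n$, or else $E_n=\Theta_n$ and $\Theta_{n+1}\ge\Theta_n-J_n/r_n\ge0.8\,\Theta_n$.

At $\epsilon=0$ the flux $\Pi_n$ vanishes, and (14) and (19) below follow directly, with $\delta=0$ and $\widetilde G_n=0$. For $\epsilon>0$ we separate large from ordinary amplitudes with the function

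$$
g(x)=\frac1{1+e^{\beta(X-x)}},\qquad X=\frac{\kappa^2}{\epsilon^2},\qquad\delta=e^{-\beta X/2}.
$$

We choose $\beta$ small, then $\kappa$ small, then $\epsilon_0$ small. Constants may depend on $\beta$, but not on $\kappa$, $\epsilon$, $\nu$ or the shell. For $X\ge1$,

$$
g'=\beta g(1-g),\qquad(1-g(x))\,x^a\le CX^a\quad(a=\tfrac12,1).\tag{11}
$$

*Step 2: large amplitudes drain exponentially little flux.* For $j\le d+1$ put

$$
x_j=s_j/\Theta_j,\qquad g_j=g(x_j),\qquad\ell_j=P_j\langle x_jg_j\rangle\le P_j .
$$

Let $x_-$ and $x_+$ be the smallest and the largest $x_j$ in triad $m$. Define the large part of its transfer by $\widehat T_m=T_m\,g(x_-)$.

We have $|T_m|\le4\epsilon P_m\sqrt{x_-}\,x_+$. For each member $j$ of the triad, $0\le g_j-g(x_-)\le g(x_+)(1-g(x_-))$. Hence (11) gives

$$
|T_m-\widehat T_m|\le C\kappa P_mx_+,\qquad|g_jT_m-\widehat T_m|\le C\kappa P_m\,x_+g(x_+).\tag{12}
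$$

These bounds are linear in $x_+$, so we need no information on third moments.

Apply (5) to $F=\int_0^{s_j}g(s/\Theta_j)\,ds$, for $j\le d-1$. Take $\beta\le1/(4C_0)$. By (9), the noise and damping terms add up to at most

$$
P_jg_j\left(C_0+C_0\beta x_j-\tfrac12x_j\right)\le Ce^{-\beta X}P_j-\tfrac18P_jx_jg_j .
$$

Put $G_j=\langle\widehat T_j+\frac12\widehat T_{j-1}\rangle$, and set $\ell_i=0$ for $i\le0$. Then (8) and (12) give

$$
G_j-G_{j-1}\le Ce^{-\beta X}P_j-\tfrac18\ell_j+C_1\kappa\sum_{|i-j|\le2}\ell_i.\tag{13}
$$

The last sum is absorbed by defining

$$
\widetilde G_j=G_j+C_1\kappa\,(\ell_{j-1}+2\ell_j-2\ell_{j+1}-\ell_{j+2}).
$$

For $\kappa\le1/(40C_1)$ we obtain

$$
\widetilde G_j-\widetilde G_{j-1}\le C\delta P_j,\qquad|\widetilde G_j-\langle\Pi_j\rangle|\le C\kappa P_j .
$$

For $2\le n\le d-1$ define the ordinary part of the flux, $I_n=1-D_n-\widetilde G_n$, and put $Q_n=\max(I_n,P_n/20)$. For small $\kappa$, (6) gives $|I_n-J_n|\le P_n/20$. Since $J_n\le P_n$, it follows that $P_n/20\le Q_n\le2P_n$.

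If $I_n\le P_n/20$, then (10) gives $Q_{n+1}\ge Q_n$. Otherwise $Q_n=I_n$, and

$$
Q_{n+1}\ge I_n-C\delta P_{n+1}-2\nu k_{n+1}^2E_{n+1}\ge\big(1-C\delta-160\cdot2^{n-d}\big)Q_n,
$$

where we used $\nu k_n^2\le2^{n-d}\gamma_n$. Multiply these inequalities over $2\le n\le d-10$, and treat the remaining shells by (8). The result is

$$
P_m\ge c\,e^{-C\delta(m-n)}P_n\qquad(1\le n\le m\le d+1).\tag{14}
$$

As $P_1\ge c$, we get $\Theta_n\ge ck_n^{-2/3-\Delta}$ for $n\le d+1$. Together with $\nu k_{d+1}^2>\gamma_{d+1}$, this shows $k_{d+1}\ge\nu^{-2/3}$. The lower bound in the theorem follows.

We record one more consequence. We have $\gamma_n=k_n^{2/3}P_n^{1/3}$, and $\Gamma_l\ge2\gamma_{d+1}$ for $l>d$. So (14) implies, for every $l$,

$$
\sum_{m\le\min(l,\,d+1)}\gamma_m\le C\,\Gamma_l.\tag{15}
$$

*Step 3: large amplitudes cannot sustain a backward flux.* We need a test function that does not count the noise of far smaller scales. Fix $0\le n\le d$, and set $P_0=P_1$. Starting from $Z_{M+1}=0$, define for $m=M,\dots,n+1$

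$$
Y_m=s_m+Z_{m+1},\qquad Z_m=\psi_m(Y_m).
$$

Here $\psi_m(Y)=\int_0^Yg(s/\Theta_m)\,ds$ for $m\le d+1$, and $\psi_m(Y)=Y$ for $m>d+1$. Thus small-scale energy contributes to $Z=Z_{n+1}$ only if it passes every intermediate threshold.

Put $q_m=\psi_m'(Y_m)$, $w_n=1$ and $w_m=q_{n+1}\cdots q_m$. Then $w_m=\partial_mZ$, and $w_m$ is nonincreasing in $m$. Define

$$
\mathcal D=\sum_{m>n}\Gamma_mw_ms_m,\qquad\Sigma=\sum_{m=n+1}^{d+1}P_mw_m .
$$

We estimate each term of $\mathcal LZ$. The damping contributes $-\mathcal D$.

For the second derivatives, let $m'=\min(m,d+1)$. By (11) and telescoping,

$$
\partial_m^2Z=w_m\sum_{i=n+1}^{m'}\frac\beta{\Theta_i}(1-q_i)\,q_{i+1}\cdots q_m\le\frac{\beta w_m}{\Theta_{m'}} .
$$

Also $\sigma_m^2\le2C_0\Gamma_m\Theta_{m'}$, by (9) for $m\le d+1$ and by (4) beyond. These terms therefore total at most $\mathcal D/2$.

The sources $\sum w_m\sigma_m^2$ total at most $C\Sigma+C$, because

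$$
\sum_{m>d}P_m\le\nu\sum_mk_m^2\Theta_m\le\tfrac43\nu\sum_lk_l^2E_l=\tfrac23 .
$$

To bound $\Sigma$, note that convexity gives $Z_m\le q_mY_m$, and hence $w_mY_m\le\sum_{l\ge m}w_ls_l$. If $Y_m\le X\Theta_m/2$, then $q_m\le\delta$. In either case, for $m\le d+1$,

$$
w_m\le\delta w_{m-1}+\frac2{X\Theta_m}\sum_{l\ge m}w_ls_l .
$$

Multiply by $P_m$, sum over $m$, and use (15). This gives

$$
\Sigma\le4\delta P_n+C\mathcal D/X.\tag{16}
$$

Finally, after summation by parts the Sabra terms equal

$$
\Pi_n-\sum_{m=n+1}^{d+1}w_{m-1}(1-q_m)\,\Pi_{m-1}.
$$

Here $|\Pi_{m-1}|\le2\epsilon k_m|u_mu_{m-1}|\,(|u_{m-2}|+|u_{m+1}|)$. We have $s_m\le Y_m$. Since $\psi_i(Y)\ge Y-CX\Theta_i$, we also have $s_{m+1}\le Y_m+CX\Theta_m$. Thus (11) gives

$$
(1-q_m)|\Pi_{m-1}|\le C\kappa\gamma_m\big(s_{m-2}+s_{m-1}+\min\{s_{m+1},X\Theta_m\}\big).\tag{17}
$$

Use the first entry of the minimum for $m=n+1$, and the second for all larger $m$. The sum over $m$ is then at most $\mathcal R+C\kappa(\mathcal D+X\Sigma)$. The remainder is $\mathcal R=C\kappa\gamma_n(s_{n-1}+s_n+s_{n+2})$ for $n\ge1$, and $\mathcal R=0$ for $n=0$.

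Collecting these estimates and using (16), we find for small $\kappa$ and $\epsilon$

$$
\mathcal LZ\le\Pi_n+\mathcal R-\tfrac14\mathcal D+\kappa P_n+C.\tag{18}
$$

Averaging gives $\langle\Pi_n\rangle\ge-C\kappa P_n-C$ for $1\le n\le d$.

Now let $n$ maximize $P_n$. If $n>d$, then $P_n\le\nu k_n^2\Theta_n\le1/2$. If $n\le d$, then (10) forces $J_n>P_n/10$, and (6) gives $P_n/10\le C+C\kappa P_n$. For small $\kappa$ we conclude that

$$
P_n\le C\qquad\text{for all }n.\tag{19}
$$

This is the upper bound on $S_2$.

*Step 4: the exponents.* By (19) and Jensen's inequality, $\zeta_p\ge p/3$ for $p\le2$.

For the opposite bound, fix $n$ and choose $m\ge n$ with $E_m=\Theta_n$. The two bounds on $S_2$ keep $m$ bounded as $\nu\to0$, so eventually $m\le d$. Then (7) at $m+1$ gives $\langle|u_{m+1}|^{-1}\rangle\le C\Theta_n^{-1/2}$. By Jensen's inequality,

$$
S_p(k_{m+1})\ge c^p\,k_n^{-p/3-p\Delta/2}.
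$$

Since $n$ is arbitrary, $\zeta_p\le p/3+p\Delta/2$.

For higher orders and $\epsilon>0$, take $n=0$ in (18), which now reads $\mathcal LZ\le C-\mathcal D/4$. Since $\Gamma_m\ge c$ and $\sigma_m^2\le C$, both $Z$ and $\sum\sigma_m^2w_m^2s_m$ are at most $C\mathcal D$. Applying (5) to $Z^q$ gives

$$
\langle Z^{q-1}\mathcal D\rangle\le C_q\big(\langle Z^{q-1}\rangle+\langle Z^{q-2}\mathcal D\rangle\big).
$$

Induction from $\langle\mathcal D\rangle\le C$ bounds every moment of $Z$. As $\mathcal E\le Z+CX\sum_m\Theta_m$, we obtain

$$
\langle\mathcal E^q\rangle\le C_q\,\epsilon^{-2q},\tag{20}
$$

uniformly in $\nu$. Hölder's inequality between $S_2$ and arbitrarily high moments now gives $\zeta_p\ge2/3$ for $p\ge2$. At $\epsilon=0$ the same conclusion follows from Gaussianity. ∎

**Proof of Theorem 2.** We may assume $\epsilon\le\epsilon_0$ and $\delta M\le1$. Then (14) and (19) give $\Gamma_n\ge ck_n^{2/3}$ and $\sigma_n^2\le C$ on every shell. At $\epsilon=0$ the upper bounds follow from Gaussianity, so suppose $\epsilon>0$.

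We can now repeat the derivation of (13) on all shells, with $\Theta_j$ replaced by $k_j^{-2/3}$, with $P_j$ replaced by $1$, and with new absolute constants $\beta$ and $\kappa$. Thus $x_j=k_j^{2/3}s_j$. Sum over $j$. Since $G_0=G_M=0$, we get $\sum_j\langle x_jg_j\rangle\le CMe^{-\beta X}$. Hence

$$
\mathrm{Prob}(x_j>a)\le CMe^{-\beta a}\qquad(1\le a\le X).
$$

On the event $x_j>X$ we use (20) and the Cauchy–Schwarz inequality. This gives

$$
\langle x_j^q\rangle\le C_q(\ln M)^q+C_q\,k_M^{2q/3}\epsilon^{-2q}\big(Me^{-\beta X}\big)^{1/2}\le C_q(\ln M)^q,
$$

provided that $\epsilon^2M\le c_q$.

To remove the logarithm, apply (5) to $s_n^q$:

$$
c\,\langle x_n^q\rangle\le Cq\,\langle x_n^{q-1}\rangle+C_q\,\epsilon\max_j\langle x_j^{q+1/2}\rangle .
$$

The last term is bounded because $\epsilon\le M^{-1/2}$. Induction on $q$ proves the upper bounds.

These bounds imply $|\langle\Pi_n\rangle|\le C\epsilon$ and $D_n\le C\nu k_n^{4/3}$. By (6), $J_n\ge1/4$ for $k_n\le c\nu^{-3/4}$. Since $J_n\le Ck_n^{2/3}E_n$, we get $E_n\ge ck_n^{-2/3}$ there. Hölder's inequality extends this lower bound to the other orders. ∎

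We turn to the question of a critical value, and first state the result that we take from [10]. In the variables $\omega_n=i\epsilon k_nu_n$, the equation $\dot u=\epsilon B(u)$, extended to all integer shells, becomes

$$
\dot\omega_n=\mathcal N_n(\omega)=2\omega_{n-1}\omega_{n-2}+\tfrac12\omega_{n+1}\omega^*_{n-1}-\tfrac14\omega_{n+2}\omega^*_{n+1}.\tag{21}
$$

We consider it on $\ell^\infty(\mathbb Z;\mathbb C)$ with the supremum norm. Let $R$ be the shift by one shell to the right. Kim proved the following two facts with interval arithmetic ([10], Theorem 2.1 and the contraction estimate described in Sec. 1.3).

1. There are a number $y<1$ and a real sequence $\Omega\ne0$ in $\ell^1$, decaying faster than any exponential as $n\to+\infty$, with the following property. The solution $\bar\omega(t)$ starting from $\Omega$ is continuous in $\ell^1$ for $0\le t<1$, and $\bar\omega(1-2^{y-1})=2^{1-y}R\,\Omega$. (The period in [10] is $(1-y)\ln2$.)
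2. Let $\mathcal F$ be the flow over the time $1-2^{y-1}$, followed by $2^{y-1}R^{-1}$, so that $\mathcal F(\Omega)=\Omega$. Modulo the span $V$ of its nonstable symmetry modes, some power of $D\mathcal F(\Omega)$ is a strict contraction.

The modes spanning $V$ are $\Omega$, $\mathcal N(\Omega)$ and $(i\varphi^n\Omega_n)_n$, where $\varphi$ is the golden mean. They generate rescaling, time translation and a phase rotation. The second Sabra phase symmetry has multiplier $-1/\varphi$ and need not be removed. We number the shells so that $\Omega_0\neq0$.

We use these facts in the following form, obtained by the modulation argument of [10].

**Lemma.** *There are an integer $L$ and a time $T<1$ such that the following holds for all small $\rho$. If $\|\omega(0)-\Omega\|\le\rho$, then at some time $t\in[c,T]$ the solution of (21) equals $\alpha R^L\omega'$, up to a phase symmetry, where $\|\omega'-\Omega\|\le\rho/2$ and $\alpha=2^{(1-y)L}(1+O(\rho))$. The time, the phase and $\alpha$ depend continuously on $\omega(0)$.*

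*Proof.* Choose $L$ so that $D\mathcal F(\Omega)^L$, followed by the projection along $V$ onto a fixed complement, has norm at most $1/4$. For $\|\xi\|\le\rho$ we then have

$$
\mathcal F^L(\Omega+\xi)=\Omega+a\,\Omega+b\,\mathcal N(\Omega)+\vartheta\,(i\varphi^n\Omega_n)_n+e,
$$

with $a,b,\vartheta$ linear in $\xi$ and $\|e\|\le\rho/4+O(\rho^2)$. Flow for the time $-b$, divide by $1+a$, and multiply shell $n$ by $e^{-i\vartheta\varphi^n}$. The last operation is an isometry, and $\varphi^{2n}\Omega_n$ is bounded. The result is therefore within $\rho/4+O(\rho^2)$ of $\Omega$. ∎

**Proof of Theorem 3.** Lowering $\zeta$ if necessary, assume $\zeta<p$. Let $n_*=\lceil C_*/\epsilon^2\rceil$, with $C_*$ to be chosen, and let $M\ge3n_*$. After enlarging $K$, it suffices to rule out

$$
S_p(k_n)\le Kk_n^{-\zeta}\quad\text{and}\quad\Theta_n\le Kk_n^{-2\zeta/p}\qquad\text{for all }n\le n_*.\tag{22}
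$$

Indeed, the second bound follows from the first if the first holds on all shells. It also follows from Theorem 1 if $\epsilon\le\epsilon_0$ and $\zeta\le p/3$. From now on constants may depend on $p,\zeta,K,\epsilon_1$, but not on $\epsilon$, $\nu$ or $C_*$.

*Step 1: the coefficients.* For large $C_*$, (22) gives $\Gamma_n\le Ck_n^{1-\zeta/p}$ and $D_n\le1/4$ for $n\le n_*$. Moreover $S_3\le\sqrt{S_2S_4}\le C\sqrt{S_2}$. Hence (6) implies

$$
\max_{n-1\le m\le n+2}E_m\ge ck_n^{-2}.
$$

By (7), $\sigma_n^2\le Ck_n\sqrt{E_n}$. By (3) and (4), $\sigma_n^2\ge ck_nE_{n\pm1}^{3/2}$. Therefore $E_n\ge cE_{n\pm1}^3$, and at most two applications give $E_n\ge ck_n^{-18}$. Thus

$$
\sigma_n^2\ge c\,k_n^{-27}\qquad(n\le n_*-3).\tag{23}
$$

*Step 2: adding a pulse to a stationary path.* Since $\zeta>1+(p-1)y$, we can choose $y'>y$, $\zeta'<\zeta$ and $0<\theta<1$ such that

$$
(1+\theta)(p-\zeta')<(1-y')(p-1).\tag{24}
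$$

In particular $\zeta'>1+(p-1)y'$.

Let $v$ be a stationary solution of (4). By (22) and Markov's inequality, the following event has probability at least $1/2$:

$$
\int_0^2|v_n|^p\,dt\le Ck_n^{-\zeta'}\qquad\text{for all }n\le n_*.\tag{25}
$$

We construct $u=v+z$, which solves (4) with an extra drift $h$. The construction is stopped if one of the running integrals in (25) exceeds its bound. We write $\omega_n=i\epsilon k_nz_n$, extended by zero to $\mathbb Z$. Four constants will be fixed, in this order: a large $\Lambda$, a small $\rho$, a large $n_0$ and a large $A_0$. Put $n_j=n_0+jL$ and $b_j=\lceil(1+\theta)n_j\rceil$.

During $0\le t\le1$, let $\omega$ grow linearly from zero to $A_0R^{n_0}\Omega$, truncated to the shells $1,\dots,b_0$. This requires a drift on the first $b_0+2$ shells, of size at most $C(\epsilon^{-1}+\max_{n\le b_0+4}|v_n|)$.

The later evolution proceeds in stages $j=0,1,\dots$. In stage $j$ we solve

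$$
\dot z_n=\epsilon\,[B_n(v+z)-B_n(v)]-\tfrac12\Gamma_nz_n\quad(1\le n\le b_j),\qquad z_n=0\quad(n>b_j).\tag{26}
$$

The extra drift is then $h_n=-\epsilon[B_n(v+z)-B_n(v)]$, and it acts only on the two shells $b_j+1$ and $b_j+2$. All smaller scales follow $v$ exactly. We continue as long as $b_j+5\le n_*$.

We claim that stage $j$ starts, up to a phase symmetry, from $A_jR^{n_j}\omega^{(j)}$, where

$$
\|\omega^{(j)}-\Omega\|\le\rho,\qquad A_0\,2^{(1-y')(n_j-n_0)}\le A_j\le A_0\,k_{n_j}^{2-y}.\tag{27}
$$

The stage lasts for the time given by the Lemma, divided by $A_j$, and we set $A_{j+1}=\alpha A_j$. Its duration is thus known when it begins. For large $A_0$, all stages end before $t=2$.

To prove the claim, compare (26) with (21). The background and the damping add terms bounded by $a(t)\max_{|l-n|\le2}|\omega_l|$, where

$$
a(t)=C\max_{n\le b_j+2}\big(k_n|v_n|+\Gamma_n\big).
$$

Hölder's inequality, (25), (27) and (24) give

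$$
\int_{\text{stage }j}a\,dt\le C\,k_{b_j}^{1-\zeta'/p}A_j^{-(1-1/p)}\le\rho^2\tag{28}
$$

for all $j$, once $A_0$ is large.

The only other differences from (21) are the omitted terms $-\frac14\omega_2\omega_1^*$ at shell $0$ and $2\omega_{b_j}\omega_{b_j-1}$ at shell $b_j+1$. Choose $i_0$ so that $|\bar\omega_i(t)|\le\rho$ for $|i|\ge i_0$ and $t\le T$, and take $\theta n_0\ge i_0+2$. In the rescaled variables of the stage, the omitted terms are $O(\rho^2)$ as long as the solution stays within $O(\rho)$ of $\bar\omega$.

Gronwall's inequality now shows that it does stay within $O(\rho)$ of $\bar\omega$. It also stays within $O(\rho^2)$ of the exact solution of (21) starting from $\omega^{(j)}$. By the Lemma, $\|\omega^{(j+1)}-\Omega\|\le\rho/2+O(\rho^2)\le\rho$. The bounds on $A_{j+1}$ hold for small $\rho$. This proves (27).

*Step 3: the cost of the drift.* In stage $j$ define

$$
H=\sup_{i\ge0}\Lambda^i\,|\omega_{n_j+i}|/A_j .
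$$

The terms with $i\le i_0+2$ are at most $C\Lambda^{i_0+2}$. For larger $i$, all neighboring amplitudes are $O(\rho A_j)$, so

$$
|\dot\omega_n|\le(C\rho A_j+a)\max_{|l-n|\le2}|\omega_l| .
$$

Take $\Lambda^2\rho$ small. By (28) and Gronwall's inequality, $H$ stays below twice the larger of its initial value and $C\Lambda^{i_0+2}$. Passing to the next stage divides $H$ by at least $\alpha\Lambda^L\ge2$. Hence $H$ is bounded uniformly in $j$.

Every term of $h$ contains $z_{b_j}$ or $z_{b_j-1}$. It follows that

$$
|h_n|\le CA_j\Lambda^{-\theta n_j}\Big(\epsilon^{-1}A_j+\max_{m\le b_j+2}|v_m|\Big).
$$

Combining this with (23) and (25), and including the initial interval, we obtain

$$
\int_0^2\sum_n\frac{|h_n|^2}{\sigma_n^2}\,dt\le\frac C{\epsilon^2}\Big(1+\sum_jk_{b_j}^{27}A_j^4\,\Lambda^{-2\theta n_j}\Big)\le\frac{C'}{\epsilon^2}.\tag{29}
$$

By (27), the series converges if $\Lambda$ is large in terms of $\theta$ and $y$ alone. This is consistent with the order in which the constants were chosen.

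*Step 4: the contradiction.* Let $j$ be the last stage and put $n=n_j$. For large $C_*$ we have $n\ge n_*/3$. On the event (25), $|\omega_n|\ge cA_j$ during a time $c/A_j$. By (27),

$$
\int_0^2|z_n|^p\,dt\ge c\,k_n^{-p}A_j^{p-1}\ge c\,k_n^{-1-(p-1)y'}.
$$

By (25), the corresponding integral for $v_n$ is much smaller. So, with probability at least $1/2$,

$$
\int_0^2|u_n|^p\,dt\ge c\,k_n^{-1-(p-1)y'}.\tag{30}
$$

When the construction ends or is stopped, set $h=0$ and let $u$ continue according to (4). The drift $h$ is adapted and always satisfies (29).

We remove it by Girsanov's theorem, as in the coupling method of [13]. There is a density $\mathcal Z$ under which $u$ is a stationary solution of (4), and $\langle\mathcal Z^{-1}\rangle\le e^{2C'/\epsilon^2}$. By the Cauchy–Schwarz inequality, a stationary path satisfies (30) with probability at least $\frac14e^{-2C'/\epsilon^2}$. Therefore

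$$
S_p(k_n)\ge c\,e^{-2C'/\epsilon^2}\,k_n^{-1-(p-1)y'} .
$$

Since $n\ge C_*/(3\epsilon^2)$ and $\zeta>1+(p-1)y'$, this contradicts (22) for large $C_*$. ∎

The scope of these results should be kept in mind. They are proved for the white-in-time couplings of (2), and do not cover the quenched triad couplings simulated in [2]. Theorem 3 relies on the computer-assisted result of [10], whereas Theorems 1 and 2 do not. Our constants are not explicit enough to predict the value $0.6$. We also leave open whether $\zeta_2$ differs from $2/3$ at all for small $\epsilon$, and whether the orders $2<p<14$ are anomalous as $\nu\to0$.

In summary, in this $N=\infty$ Sabra model the birth of anomalous scaling is neither a power law in $\epsilon$ nor a transition at a finite $\epsilon_c$. The anomalies of order $p\le2$ vanish faster than every power of $\epsilon$. Those of order $p\ge14$ are present for every $0<\epsilon<1$ and stay bounded away from zero. They become visible only when $\log\mathrm{Re}$ reaches order $\epsilon^{-2}$, so at any fixed Reynolds number they appear to have a threshold. This suggests a test for the quenched model: if the same mechanism operates there, the measured threshold should drift to zero like $(\log\mathrm{Re})^{-1/2}$.
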